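\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[square,authoryear]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\EE}{\mathbb E}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Le Cam's Equation under Misspecification:\\ Exact Minimax Regret over Convex Density Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Cam's equation gives the minimax risk for a bounded density that is known to lie in a convex class. We solve the corresponding problem when the density need not lie in the class, and the estimator must compete with the best member of the class with leading constant one. For every convex class, and every convex set of bounded densities in which the truth may lie, we determine the minimax regret in squared $L_2$ loss up to constant factors, provided that one member of the class is bounded away from zero. The regret solves an equation of Le Cam's type in which local entropy is replaced by an exponential moment of inner products. When the truth is an arbitrary density bounded above and below, the same equation gives the regret in Kullback--Leibler loss. Entropy cannot do this job: we exhibit convex classes with the same entropy and polynomially different regrets. For $\gamma$-H\"older densities in dimension $p$, misspecification costs nothing if $\gamma>p/4$, the regret is $n^{-1/3}\log n$ if $\gamma=p/4$, and it is $n^{-\gamma/(p-\gamma)}$ if $\gamma<p/4$.
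\end{abstract}

\section{Introduction}

Le Cam's equation says that the minimax rate $\eps^2$ for estimating a density in a class $\cF$ is found by balancing $n\eps^2$ against the entropy of $\cF$ at scale $\eps$. \citet{SN} turned this rule into a theorem for every convex class of bounded densities, using local entropy in $L_2$. Their theorem assumes that the model is correct, that is, that the true density $f$ belongs to $\cF$.

If $f\notin\cF$, the natural goal is to do as well as the best member of $\cF$. The amount by which an estimator falls short is its \emph{regret}. It matters here that the loss of the best member is not multiplied by a constant. When the model is wrong by a fixed amount, a bound with a leading constant above one does not even show that the regret tends to zero. This paper finds the equation that governs the regret.

\begin{definition}[Model and ambient class]\label{def:ambient}
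Let $\mu$ be a probability measure on a Borel set $B\subseteq\mathbb R^p$, and let $\cD[a,b]$ be the set of $\mu$-densities with values in $[a,b]$. We consider a model $\cF$ and a class $\cT$ of possible truths. Unless stated otherwise, we assume:
\begin{equation}\label{A}
\cF\subseteq\cT\subseteq\cD[0,\beta]\text{ are convex, and some }g_\alpha\in\cF\text{ satisfies }g_\alpha\ge\alpha>0. \tag{A}
\end{equation}
\end{definition}

Write $\|\cdot\|$ for the norm of $L_2(\mu)$ and put $d(f)=\inf_{g\in\cF}\|f-g\|$. Given $X_1,\dots,X_n$ i.i.d.\ from $f$, the minimax regret is
\[
\Delta_n=\Delta_n(\cF,\cT)=\inf_{\hat f}\ \sup_{f\in\cT}\ \bigl\{\EE_f\|\hat f-f\|^2-d(f)^2\bigr\}.
\]
The estimator is not required to lie in $\cF$. For $\cT=\cF$ this is the minimax risk. For $\cT=\cD[0,\beta]$ nothing is assumed about $f$ except a bound.

\begin{quote}\itshape
\textbf{Core problem:} Which geometric quantity determines $\Delta_n(\cF,\cT)$, up to constant factors, for all such pairs $(\cF,\cT)$?
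\end{quote}

Here is the answer in brief. Fix a center $c\in\cT$ and consider the truths $f$ at which the constant estimator $c$ has regret at least $\eps^2$. Let $E_n(\eps)$ be the infimum of
\[
\log\iint\exp\bigl(n\ip{f-c}{f'-c}\bigr)\,d\pi(f)\,d\pi(f')
\]
over all centers and all priors $\pi$ on those truths. For a small constant $\kappa$, Theorem~\ref{thm:main} states that
\begin{equation}\label{eq:intro}
\Delta_n\asymp\eps_n^2,\qquad \eps_n=\sup\{\eps:\ E_n(\eps)\le\kappa n\eps^2\},
\end{equation}
as soon as the diameter of $\cF$ is at least $n^{-1/2}$. No logarithmic factor is lost, and there is no condition on the entropy of $\cF$. The quantity $E_n$ involves only inner products of densities. It makes no reference to data, likelihoods or estimators.

\begin{remark}
We also treat Kullback--Leibler loss (Theorem~\ref{thm:kl}) and an unknown degree of misspecification (Theorem~\ref{thm:adapt}). Convexity of $\cF$ can be dropped if $\eps_n$ does not fall abruptly with $n$ (Proposition~\ref{prop:nonconvex}).
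\end{remark}

\subsection{Relevant Literature}

\noindent\underline{\textbf{Classical work}}

\smallskip
The link between entropy and minimax risk is due to \citet{LeCam}, \citet{Birge83} and \citet{YB}. Estimators based on robust tests extend the upper bounds to wrong models \citep{Birge06,BBS}, but multiply the approximation error by a constant larger than one. Leading constant one is the subject of aggregation theory \citep{Nem,Yang,Tsy,Catoni,RT}. There the model is a finite dictionary, its convex hull or its span, and the optimal rates are those of the worst dictionary of a given size. For minimum contrast estimators, \citet{BM} obtained the exponent $n^{-1/q}$ when the entropy grows like $\delta^{-q}$ with $q>2$.

\medskip\noindent\underline{\textbf{Comparison to our work}}

\smallskip
The theorem of \citet{SN} concerns the case $\cT=\cF$ of our problem. The closest work on regret is that of \citet{RST}, in random design regression. For empirical entropy of order $\delta^{-q}$ they show that risk and regret have the same order when $q<2$. For $q>2$ they bound the regret by $n^{-1/q}$ and give a class with regret at least $n^{-1/(q-1)}$. Thus it was known that regret can exceed risk. We are not aware of an earlier characterization that holds class by class. In the density setting, Section~\ref{sec:examples} shows that both of their exponents are attained, so that the gap between them cannot be closed by any bound in terms of entropy.

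Several ingredients of our proof are borrowed. The lower bound combines the second moment method \citep{IS} with the chain rule argument of \citet{YB}. Lemma~\ref{lem:poisson} is a Lindeberg replacement, modeled on the tensorization of the less noisy order \citep{PW}. Lemma~\ref{lem:local} adapts the pigeonhole argument behind the pinning lemma \citep{Mon,RTan}. Restricting a prior in order to control its second moment is a familiar device in testing \citep{IS,PWBM}. Our task is to show that these steps lose only constants in the regret, although the regret is a small difference of two large quantities.

\medskip\noindent\underline{\textbf{Recent work}}

\smallskip
\citet{LRS} bound the regret in regression by offset Rademacher complexities. \citet{LN} extend the local entropy theory to corrupted samples. \citet{CLMQZ} find the optimal Kullback--Leibler rates for mixtures over a finite dictionary without bounded likelihood ratios, with extensions to the misspecified case that carry logarithmic factors. For signal detection, geometric descriptions of the minimax radius are studied by \citet{JP} and \citet{APV}.

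\subsection{Notation}
Inner products are in $L_2(\mu)$. A \emph{prior} is a finitely supported probability measure on $\cT$. We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant $C$ depends only on $\alpha,\beta,\kappa$, on the constant $A$ in Proposition~\ref{prop:nonconvex}, and on $p,\gamma,q$ in the examples. Logarithms are natural.

\subsection{Organization}
Section~\ref{sec:main} states the lower bound, the matching upper bound and the adaptive result. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:disc} lists what remains open. All proofs are in the appendices.

\section{Minimax Lower and Upper Bounds}\label{sec:main}

The regret of the constant estimator $c\in\cT$ at the truth $f$ is
\begin{equation}\label{eq:phi}
\varphi_c(f)=\|f-c\|^2-d(f)^2=\sup_{g\in\cF}\bigl\{2\ip{f-c}{g-c}-\|g-c\|^2\bigr\}.
\end{equation}

\begin{definition}[Local exponent and critical radius]\label{def:exp}
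Fix $0<\kappa\le\alpha/(32\beta)$. For $t>0$, $\eps\ge0$, a prior $\pi$ and a center $c\in\cT$, let
\begin{align*}
S_t(\pi,c)&=\log\iint\exp\bigl(t\ip{f-c}{f'-c}\bigr)\,d\pi(f)\,d\pi(f'),\\
E_t(\eps)&=\inf\bigl\{S_t(\pi,c):\ \varphi_c\ge\eps^2\text{ on the support of }\pi\bigr\},\\
\eps_t&=\sup\{\eps\ge0:\ E_t(\eps)\le\kappa t\eps^2\},
\end{align*}
where the infimum is over $\pi$ and $c$, and $\inf\emptyset=\infty$.
\end{definition}

By Jensen's inequality, $S_t(\pi,c)\ge t\|\int f\,d\pi-c\|^2\ge0$, and $S_t/t$ is nondecreasing in $t$. Hence $\eps_t$ is nonincreasing in $t$.

\begin{remark}[Relation to entropy]
Suppose that $\cT=\cF$ and that $\pi$ lives on the sphere $\|f-c\|=\eps$. Then $\varphi_c=\eps^2$ on its support, and
\[
S_n(\pi,c)=n\eps^2-H,\qquad H=-\log\iint e^{-n\|f-f'\|^2/2}\,d\pi\,d\pi .
\]
The number $H$ is a smoothed logarithm of the number of distinct points in the support \citep[see][]{LM}. The condition $S_n\le\kappa n\eps^2$ reads $H\ge(1-\kappa)n\eps^2$, which is Le Cam's equation with local entropy. Under misspecification the relevant truths can be much farther than $\eps$ from $c$. Then $H$ must nearly cancel a term much larger than $n\eps^2$, and knowing the order of $H$ is no longer enough.
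\end{remark}

\subsection{Minimax Lower Bound}

\begin{lemma}[Minimax lower bound]\label{lem:lower}
For every prior $\pi$ and every $c\in\cT$,
\[
\Delta_n\ge\frac\alpha4\int\varphi_c\,d\pi-\frac{4\beta}{n}S_n(\pi,c).
\]
In particular, $\Delta_n\ge\alpha\eps_n^2/8$.
\end{lemma}

\subsection{Upper Bound}

By the minimax theorem, it suffices to bound the Bayes regret of every prior. The optimal estimator is the one that this theorem supplies. We use two auxiliary experiments, each indexed by $t\ge0$. In the \emph{Poisson experiment} the sample size is Poisson with mean $t$. In the \emph{Gaussian experiment} one observes $\sqrt t\,f+\xi$, where $\xi$ is a standard Gaussian vector in a finite-dimensional subspace that contains the support of the prior. For a prior $\pi$ with mean $m$, define the \emph{gain} from the data by
\[
\Gamma_t(\pi)=\EE\bigl\|\EE[f\mid\text{data}]-m\bigr\|^2 ,
\]
with a superscript $\sP$ or $\sG$ to name the experiment. The largest Bayes regret in the Gaussian experiment is
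\[
\Delta_t^\sG=\sup_\pi\Bigl\{\int\varphi_m\,d\pi-\Gamma^\sG_t(\pi)\Bigr\}\in[0,\beta].
\]
The next three lemmas do not use the convexity of $\cF$. The first moves the problem to the Gaussian experiment. It is essential that no constant multiplies the gain.

\begin{lemma}[Comparison of gains]\label{lem:poisson}
For every prior and every $t>0$, $\Gamma_t^\sG(\pi)\le\Gamma^\sP_{\beta t}(\pi)$. Consequently $\Delta_n\le\Delta^\sG_{n/(2\beta)}+\beta e^{-n/6}$.
\end{lemma}

A nearly least favorable prior can have a gain far larger than its regret. The second lemma replaces it by one of its posteriors, for which the gain from further data is a small fraction of the regret. We will also need this lemma for Kullback--Leibler loss.

\begin{lemma}[Localization]\label{lem:local}
Let $a_\pi(t)$ be the Bayes regret of $\pi$, either for squared $L_2$ loss in the Gaussian experiment, or for Kullback--Leibler loss in the Poisson experiment with $\cT$ bounded away from zero. Let $R_t=\sup_\pi a_\pi(t)$. Suppose that $R_t>0$ and $R_{t/2}\le MR_t$. Then for every integer $K\ge1$ some prior $\rho$ satisfies
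\[
a_\rho(0)-\frac K{2M}\Bigl[a_\rho(0)-a_\rho\Bigl(\frac t{2K}\Bigr)\Bigr]\ge\frac{R_t}4 .
\]
\end{lemma}

The third lemma is the central step. If the gain of a prior is small, then the prior can be restricted to a set on which the regret stays large and the exponential moment is small.

\begin{lemma}[From small gain to small exponent]\label{lem:select}
For every prior $\rho$ with mean $m$ and every $s>0$,
\[
\int\varphi_m\,d\rho-\frac8\kappa\,\Gamma^\sG_{4s}(\rho)\le6\max\Bigl\{\eps_s^2,\frac4{\kappa s}\Bigr\}.
\]
\end{lemma}

Convexity of $\cF$ gives the hypothesis of Lemma~\ref{lem:local} with $M=2$, and the main theorem follows.

\begin{theorem}[Minimax regret]\label{thm:main}
Under \eqref{A}, for all $n\ge1$,
\[
\frac\alpha8\,\eps_n^2\le\Delta_n(\cF,\cT)\le C\Bigl(\eps_n^2+\frac1n\Bigr),
\]
where $C$ depends only on $\beta$ and $\kappa$. If the diameter of $\cF$ is at least $n^{-1/2}$, then $\eps_n^2\ge2\kappa/n$, and so $\Delta_n\asymp\eps_n^2$.
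\end{theorem}

Next consider the regret in Kullback--Leibler loss,
\[
\Delta_n^\KL=\inf_{\hat f}\sup_{f\in\cT}\Bigl\{\EE_f\KL(f\|\hat f)-\inf_{g\in\cF}\KL(f\|g)\Bigr\}.
\]
On bounded classes the two losses agree up to constants. This gives no comparison of the regrets, since a regret is a difference of losses. The regrets agree nevertheless when the truth is unrestricted.

\begin{theorem}[Kullback--Leibler regret]\label{thm:kl}
Let $\cF\subseteq\cD[\alpha,\beta]$ be convex and nonempty, and let $\cT=\cD[\alpha/2,2\beta]$. Then $\Delta_n^\KL+1/n\asymp\Delta_n+1/n$, with constants depending only on $\alpha$ and $\beta$.
\end{theorem}

\begin{proposition}[Models that are not convex]\label{prop:nonconvex}
Let $\cT\subseteq\cD[\alpha,\beta]$ be convex, and let $\cF\subseteq\cT$ be any nonempty set. Suppose that $U(t)=\eps_t^2+1/t$ satisfies $U(t)\le A\,U(2t)$ for all $t>0$. Then $\Delta_n+1/n\asymp\eps_n^2+1/n$.
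\end{proposition}

\subsection{Adaptivity}

The class $\cT_r=\{f\in\cT:d(f)\le r\}$ is convex. Theorem~\ref{thm:main} therefore gives the regret when the model is known to be wrong by at most $r$. Let $\eps_n(r)$ be the critical radius of the pair $(\cF,\cT_r)$. A standard aggregation argument \citep{Yang,Catoni} shows that $r$ need not be known.

\begin{theorem}[Adaptation to the misspecification]\label{thm:adapt}
Under \eqref{A}, for each $n\ge2$ there is one estimator such that, for all $f\in\cT$,
\[
\EE_f\|\hat f-f\|^2-d(f)^2\lesssim\eps_n(r_f)^2+\frac{\log\log(3n)}n,\qquad r_f=\max\{2d(f),n^{-1/2}\}.
\]
\end{theorem}

\section{Examples}\label{sec:examples}

We first record what Theorem~\ref{thm:main} gives in terms of entropy alone. Let $N(\delta)$ be the covering number of $\cF$ in $L_2(\mu)$. No bracketing or empirical entropy is needed.

\begin{corollary}[Entropy bound]\label{cor:entropy}
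Under \eqref{A}, for $0<\delta\le r$,
\[
\Delta_n\lesssim r^2+\frac{1+\log N(r)}n+\delta+\frac1{\sqrt n}\int_{\delta/4}^r\sqrt{\log N(u)}\,du .
\]
If $\log N(\delta)\lesssim\delta^{-q}$, then $\Delta_n\lesssim n^{-2/(2+q)}$ for $q<2$, and $\Delta_n\lesssim n^{-1/q}$ for $q>2$.
\end{corollary}

In particular, univariate densities of bounded variation ($q=1$) or with bounded second derivative ($q=1/2$) keep their rates $n^{-2/3}$ and $n^{-4/5}$ under arbitrary bounded misspecification.

In the next two examples $\mu$ is Lebesgue measure on a unit cube, $\cF\subseteq\cD[1/2,3/2]$ and $\cT=\cD[1/4,3]$. By Theorem~\ref{thm:kl}, the stated rates also hold for Kullback--Leibler loss.

\begin{example}[H\"older densities]\label{ex:holder}
Let $0<\gamma<1$, and let $\cF$ consist of the $g\in\cD[1/2,3/2]$ on $[0,1]^p$ with $|g(x)-g(y)|\le|x-y|^\gamma$. As $n\to\infty$,
\[
\Delta_n\asymp\begin{cases}n^{-2\gamma/(2\gamma+p)},&\gamma>p/4,\\ n^{-1/3}\log n,&\gamma=p/4,\\ n^{-\gamma/(p-\gamma)},&\gamma<p/4.\end{cases}
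\]
\end{example}

The entropy exponent of this class is $q=p/\gamma$. Regret and risk therefore have the same order for all $q<4$, well beyond the threshold $q=2$ of Corollary~\ref{cor:entropy}. For $q>4$ the regret is $n^{-1/(q-1)}$.

\begin{example}[Mixtures over an infinite dictionary]\label{ex:mix}
Let $q>2$, let $r_1,r_2,\dots$ be the Rademacher functions on $[0,1]$, and put $a_k=\frac12(\log(k+2))^{-1/q}$. Let $\cF$ be the convex hull of $1$ and the densities $1+a_kr_k$. Then $\log N(\delta)\asymp\delta^{-q}$ as $\delta\to0$, and $\Delta_n\asymp n^{-1/q}$ as $n\to\infty$.
\end{example}

For each $q>2$ we now have two convex classes with entropy of order $\delta^{-q}$. Their local entropies have that order too, and both have minimax risk $n^{-2/(2+q)}$ when the model is correct \citep[Section~3]{SN}. Their regrets differ by a power of $n$. Hence the order of the entropy, local or global, does not determine the regret.

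\section{Discussion}\label{sec:disc}

Equation \eqref{eq:intro} extends Le Cam's equation from correct convex models to incorrect ones, with no loss beyond constant factors. It depends only on the inner products between the densities involved.

The result is about statistical complexity. Our estimator comes from a minimax theorem, and we do not address the question, raised by \citet{SN}, of computing an optimal estimator efficiently. Three other questions remain. We do not know whether the doubling condition in Proposition~\ref{prop:nonconvex} can be removed at the cost of a constant factor in $n$. The upper bound $\beta$ is used throughout, and unbounded densities would need a different geometry. Finally, the measure $\mu$ is known here, which corresponds to regression with a known design distribution. The exact regret for an unknown design is not covered.

\appendix
\section{Preliminary}

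We use the following standard facts.
\begin{itemize}
\item[(F1)] For $f,g\in\cD[0,\beta]$ we have $\|f-g\|^2\le2\beta$ and $\|f-g\|^2\le4\beta\int(\sqrt f-\sqrt g)^2d\mu\le4\beta\,\KL(f\|g)$.
\item[(F2)] The posterior mean $\hat m$ is the Bayes estimator for both losses. For any fixed center $c$, $\EE\|f-\hat m\|^2=\EE\|f-c\|^2-\EE\|\hat m-c\|^2$. If $c$ is bounded away from zero, also $\EE\KL(f\|\hat m)=\EE\KL(f\|c)-\EE\KL(\hat m\|c)$.
\item[(F3)] (Donsker--Varadhan) $\EE_Q\Psi\le\KL(Q\|P)+\log\EE_Pe^\Psi$.
\item[(F4)] If $\rho$ has mean $m$ and $Q$ is the law of $\sqrt t(f-m)+\xi$, then
\[
\KL(Q\|N(0,I))=\frac12\int_0^t\Gamma^\sG_u(\rho)\,du\le\frac t2\,\Gamma^\sG_t(\rho).
\]
The equality restates the identity of \citet{GSV}, according to which the derivative in $t$ of the mutual information is half the Bayes risk. The inequality holds because the gain is nondecreasing.
\item[(F5)] A Poisson variable with mean $n/2$ exceeds $n$ with probability at most $e^{-n/6}$. Bayes risks decrease with the sample size. So if they are bounded by $b$, the Bayes risk with $n$ observations exceeds that of the Poisson experiment of size $n/2$ by at most $be^{-n/6}$.
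\end{itemize}
We write $m_k$ for the posterior mean after $k$ observations. It is also the conditional density of $X_{k+1}$ given $X_1,\dots,X_k$.

\begin{lemma}[Minimax identity]\label{lem:minimax}
Let $\ell$ be squared $L_2$ loss, or Kullback--Leibler loss with $\cT$ bounded away from zero. For every bounded function $b$ on $\cT$,
\[
\inf_{\hat f}\sup_{f\in\cT}\{\EE_f\,\ell(f,\hat f)-b(f)\}=\sup_\pi\{\EE\,\ell(f,m_n)-\EE\,b(f)\}.
\]
\end{lemma}
\begin{proof}
The inequality $\ge$ is (F2). For the converse, use only estimators with values in the closure of $\cT$. They form a closed bounded convex subset of the Hilbert space $L_2(\mu^n;L_2(\mu))$, which is weakly compact, and they include all posterior means. For each $f$ the risk is convex and norm continuous on this set, hence weakly lower semicontinuous. The average regret is affine in $\pi$. The minimax theorem of \citet{Fan}, for a function that is convex and lower semicontinuous on a compact convex set and concave in its other argument, gives the identity.
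\end{proof}

\begin{lemma}[Second moment bound]\label{lem:chi}
Let $h$ be a random element of $L_2(\mu)$ with finitely many values, and let $h'$ be an independent copy. Let $c$ be a density bounded away from zero, and let $\Lambda$ be a linear map such that $f=c+\Lambda h$ is a bounded density. Suppose that $2n\int(\Lambda u)^2/c\,d\mu\le t\|u\|^2$ for all $u$ in the span of the values of $h$. Then, with the law of $f$ as prior,
\[
n\,\EE\KL(m_n\|c)\le\log\EE\exp(t\ip h{h'}).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the marginal law of $2n$ observations. As $m_k$ is a martingale, $\EE\KL(m_k\|c)$ is nondecreasing in $k$. By the chain rule,
\[
n\,\EE\KL(m_n\|c)\le\sum_{k=0}^{2n-1}\EE\KL(m_k\|c)=\KL(Q\|c^{\otimes2n}).
\]
Since $\KL\le\log(1+\chi^2)$, the right side is at most
\[
\log\EE\Bigl(1+\int\frac{\Lambda h\,\Lambda h'}c\,d\mu\Bigr)^{2n}\le\log\EE\exp\Bigl(2n\int\frac{\Lambda h\,\Lambda h'}c\,d\mu\Bigr),
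\]
where the base of the power equals $\int ff'/c\,d\mu\ge0$. Index two matrices by the values of $h$: let $V$ have entries $2n\int\Lambda h\,\Lambda h'/c\,d\mu$ and let $W$ have entries $t\ip h{h'}$. Both $V$ and $W-V$ are positive semidefinite. By the Schur product theorem, so is the matrix with entries $e^{W_{ij}}-e^{V_{ij}}=e^{V_{ij}}(e^{W_{ij}-V_{ij}}-1)$. Evaluating it at the vector of probabilities finishes the proof.
\end{proof}

\section{Proofs of Section \ref{sec:main}}

\subsection{Proof of Lemma \ref{lem:lower}}
Let $\lambda=\sqrt\alpha/2\le1/2$ and write $\tilde u=g_\alpha+\lambda(u-g_\alpha)$. This map sends $\cF$ into $\cF$ and $\cT$ into $\cT$, and it multiplies distances by $\lambda$. Hence $\varphi_{\tilde c}(\tilde f)\ge\lambda^2\varphi_c(f)$. Also $\tilde c\ge\alpha/2$. Use the law of $\tilde f=\tilde c+\lambda(f-c)$ as prior. Lemma~\ref{lem:chi} applies with $h=f-c$, $\Lambda u=\lambda u$ and $t=n$. By (F2) and (F1),
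\[
\Delta_n\ge\EE\varphi_{\tilde c}(\tilde f)-\EE\|m_n-\tilde c\|^2\ge\frac\alpha4\int\varphi_c\,d\pi-\frac{4\beta}nS_n(\pi,c).
\]
If $E_n(\eps)\le\kappa n\eps^2$, this gives $\Delta_n\ge(\alpha/4-4\beta\kappa)\eps^2\ge\alpha\eps^2/8$. \qed

\subsection{Proof of Lemma \ref{lem:poisson}}
We first compare short experiments. Let $\rho$ be any prior, with mean $m$. Put $h=f-m$, let $h'$ be an independent copy, and set
\[
C(x)=\EE[h(x)\,h]\in L_2(\mu),\qquad V=\EE\ip h{h'}^2=\int\|C(x)\|^2\,d\mu(x).
\]
Let $0<\delta\le1/\beta$. The constants in the terms $O(\delta^2)$ below depend only on $\beta$, because $\|h\|^2\le2\beta$.

In the Poisson experiment of size $\beta\delta$ there is exactly one observation with probability $\beta\delta e^{-\beta\delta}$. This observation has density $m$. If it equals $x$, the posterior mean is $m+C(x)/m(x)$. Where $m(x)=0$ we have $C(x)=0$. Since $m\le\beta$,
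\[
\Gamma^\sP_{\beta\delta}(\rho)\ge\beta\delta e^{-\beta\delta}\int_{\{m>0\}}\frac{\|C(x)\|^2}{m(x)}\,d\mu(x)\ge\delta V-O(\delta^2).
\]

For the Gaussian experiment, let $L_h(y)=\exp(\sqrt\delta\ip hy-\delta\|h\|^2/2)$. Since $h$ is centered, Jensen's inequality gives $\int L_h(y)\,d\rho\ge e^{-\beta\delta}$ for all $y$. Therefore
\[
\Gamma^\sG_\delta(\rho)=\EE_\xi\frac{\|\int h\,L_h(\xi)\,d\rho\|^2}{\int L_h(\xi)\,d\rho}\le e^{\beta\delta}\,\EE\bigl[\ip h{h'}e^{\delta\ip h{h'}}\bigr]\le\delta V+O(\delta^2),
\]
where the last step uses $\EE\ip h{h'}=0$. Thus $\Gamma^\sG_\delta(\rho)\le\Gamma^\sP_{\beta\delta}(\rho)+O(\delta^2)$, uniformly in $\rho$.

Now take $\delta=t/N$. Let $H_j$ be the gain of $\pi$ from a Gaussian experiment of size $j\delta$ together with an independent Poisson experiment of size $(N-j)\beta\delta$. In either family, independent experiments of sizes $u$ and $v$ are together equivalent to one of size $u+v$. Let $\rho$ be the posterior given the data common to the experiments $j$ and $j+1$. By orthogonality of martingale increments,
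\[
H_{j+1}-H_j=\EE\bigl[\Gamma^\sG_\delta(\rho)-\Gamma^\sP_{\beta\delta}(\rho)\bigr]\le O(\delta^2).
\]
Sum over $j$ and let $N\to\infty$ to get the first claim. The second follows from the first, Lemma~\ref{lem:minimax}, (F2) and (F5), since the Bayes risks are at most $\EE\|f\|^2\le\beta$. \qed

\subsection{Proof of Lemma \ref{lem:local}}
Choose $\pi$ with $a_\pi(t)\ge3R_t/4$. The function $a_\pi$ is nonincreasing, and $a_\pi(t/2)\le MR_t$. Divide $[t/2,t]$ into $K$ intervals of length $\tau=t/(2K)$. On one of them, say $[u,u+\tau]$, it decreases by at most $MR_t/K$. Let $\pi_u$ be the posterior after an experiment of size $u$. It is again a prior, and $a_\pi(u+v)=\EE\,a_{\pi_u}(v)$ for $v\ge0$. Hence
\[
\EE\Bigl\{a_{\pi_u}(0)-\frac K{2M}\bigl[a_{\pi_u}(0)-a_{\pi_u}(\tau)\bigr]\Bigr\}\ge\frac{3R_t}4-\frac{R_t}2 .
\]
Some realization of $\pi_u$ is the required $\rho$. \qed

\subsection{Proof of Lemma \ref{lem:select}}
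Write $\theta=\sqrt s(f-m)$, and similarly $\theta'$ for $f'$. Define
\[
L(y)=\int e^{\ip\theta y-\|\theta\|^2/2}\,d\rho(f),\qquad\Psi=\log(1+L),\qquad e(f)=\EE_\xi\Psi(2\theta+\xi)\ge0 .
\]
The function $\Psi$ is convex, being the logarithm of a sum of exponentials of affine functions. Also $\EE L(\xi)=1$. Note that $L$ is the likelihood ratio for the signal $\theta$, while $e$ evaluates it under the doubled signal $2\theta$.

\emph{Step 1: $e$ is small on average.} We have $2\theta=\sqrt{4s}(f-m)$ and $\EE e^{\Psi(\xi)}=2$. By (F3) and (F4),
\begin{equation}\label{eq:e}
\int e\,d\rho\le2s\,\Gamma^\sG_{4s}(\rho)+\log2 .
\end{equation}

\emph{Step 2: $e$ controls the exponential moment.} Use $L^2e^{-\Psi}\le L$, expand the square, and shift the Gaussian measure:
\[
1\ge\EE\bigl[L(\xi)^2e^{-\Psi(\xi)}\bigr]=\iint e^{\ip\theta{\theta'}}\,\EE_\xi e^{-\Psi(\theta+\theta'+\xi)}\,d\rho\,d\rho .
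\]
The point $\theta+\theta'+\xi$ is the midpoint of $2\theta+\xi$ and $2\theta'+\xi$. Jensen's inequality and the convexity of $\Psi$ therefore give
\begin{equation}\label{eq:mid}
\iint\exp\Bigl(s\ip{f-m}{f'-m}-\frac{e(f)+e(f')}2\Bigr)\,d\rho(f)\,d\rho(f')\le1 .
\end{equation}

\emph{Step 3: restricting the prior.} Put $\lambda=4/(\kappa s)$ and take any $b>\max\{\eps_s^2,\lambda\}$. Suppose that the left side of the lemma is at least $6b$. By \eqref{eq:e},
\[
\int(\varphi_m-\lambda e)\,d\rho\ge6b-\lambda\log2\ge5b .
\]
For $j\ge0$ let $A_j=\{f:\ 2^jb\le\varphi_m(f)<2^{j+1}b,\ \lambda e(f)\le\varphi_m(f)\}$. Pointwise,
\[
\varphi_m-\lambda e\le b+\sum_{j\ge0}2^{j+1}b\,\mathbf 1_{A_j}.
\]
Hence $\sum_j2^{j+1}\rho(A_j)\ge4=\sum_j2^{j+1}4^{-j}$, and some $j$ has $\rho(A_j)\ge4^{-j}$.

Let $\pi$ be $\rho$ conditioned on $A_j$, and put $\eps^2=2^jb$. On $A_j$ we have $\varphi_m\ge\eps^2$ and $e\le2\eps^2/\lambda$. By \eqref{eq:mid},
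\[
S_s(\pi,m)\le\frac{2\eps^2}\lambda+2j\log4\le\frac{4\eps^2}\lambda=\kappa s\eps^2 ,
\]
where we used $j\log4\le2^j\le\eps^2/\lambda$. Since $m\in\cT$, this shows that $\eps_s^2\ge\eps^2\ge b$, a contradiction. \qed

\subsection{Proof of Theorem \ref{thm:main}}
The lower bound is Lemma~\ref{lem:lower}. For the upper bound we first combine Lemmas~\ref{lem:local} and~\ref{lem:select}. In the Gaussian experiment, $a_\rho(0)=\int\varphi_m\,d\rho$ and $a_\rho(0)-a_\rho(\tau)=\Gamma^\sG_\tau(\rho)$. Take $K=\lceil16M/\kappa\rceil$, so that $K/(2M)\ge8/\kappa$, and put $s=t/(8K)$, so that $t/(2K)=4s$. The two lemmas give
\begin{equation}\label{eq:key}
\Delta^\sG_{t/2}\le M\Delta^\sG_t\quad\Longrightarrow\quad\Delta^\sG_t\le24\max\Bigl\{\eps_s^2,\frac4{\kappa s}\Bigr\}.
\end{equation}

Next, $t\Delta^\sG_t$ is nondecreasing. To see this, let $u\le t$ and $\lambda^2=u/t$, and push a prior forward by $f\mapsto g_\alpha+\lambda(f-g_\alpha)$. The Bayes risk of the new prior at size $t$ is $\lambda^2$ times that of the old prior at size $u$. By convexity of $\cF$, each $d(f)^2$ is multiplied by at most $\lambda^2$. Thus $\Delta^\sG_t\ge\lambda^2\Delta^\sG_u$.

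So \eqref{eq:key} applies with $M=2$ and $t=8Kn$. Using the monotonicity once more,
\begin{equation}\label{eq:gauss}
\Delta^\sG_u\lesssim\frac nu\Bigl(\eps_n^2+\frac1n\Bigr)\qquad\text{for all }0<u\le n .
\end{equation}
Lemma~\ref{lem:poisson} now gives the upper bound.

If the diameter of $\cF$ is at least $n^{-1/2}$, then $\cF$ contains two points $c\pm h$ with $\|h\|^2=2\kappa/n$, because $2\kappa\le1/16$. The uniform prior on them has $\varphi_c=2\kappa/n$ and $S_n=\log\cosh(2\kappa)\le2\kappa^2$. Hence $\eps_n^2\ge2\kappa/n$. \qed

\subsection{Proof of Theorem \ref{thm:kl}}
Assumption \eqref{A} holds with $2\beta$ in place of $\beta$. By Theorem~\ref{thm:main}, $\Delta_n+1/n\asymp\eps_n^2+1/n$ for any small $\kappa$ that depends only on $\alpha$ and $\beta$.

\medskip\emph{Lower bound.} Put $\eta=1/(8\beta)$ and $\eta'=\alpha\eta/3$, and take $\kappa\le\eta\eta'/32$. Let $\eps>0$ satisfy $E_n(\eps)\le\kappa n\eps^2$. Choose $\pi$ and $c$ with $\varphi_c\ge\eps^2$ on the support of $\pi$ and $S_n(\pi,c)\le2\kappa n\eps^2$. Let $h=f-c$. For each $f$ choose $g\in\cF$ at which the expression in \eqref{eq:phi} is at least $\eps^2/2$. Put $\bar g=\EE g\in\cF$ and $w=g-\bar g$. Then
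\[
\frac{\eps^2}2\le\EE\bigl[2\ip hw-\|w\|^2\bigr]+2\ip{\EE h}{\bar g-c}-\|\bar g-c\|^2 .
\]
The last two terms add up to at most $\|\EE h\|^2\le S_n(\pi,c)/n\le\eps^2/4$. So $\EE[2\ip hw-\|w\|^2]\ge\eps^2/4$.

Define
\[
\Lambda u=\eta\,\bar g\Bigl(u-\int u\bar g\,d\mu\Bigr),\qquad\tilde f=\bar g+\Lambda h,\qquad\tilde g=\bar g+\eta'w\in\cF .
\]
Since $|h|\le2\beta$, the density $\tilde f$ lies between $\bar g/2$ and $3\bar g/2$, so it belongs to $\cT$. The function $v=\eta'w/\bar g$ satisfies $|v|\le1/2$, and so $\log(1+v)\ge v-v^2$. Using $\int w\,d\mu=0$,
\[
\int\tilde f\log\frac{\tilde g}{\bar g}\,d\mu\ge\eta\eta'\ip hw-\frac{3\eta'^2}{2\alpha}\|w\|^2=\frac{\eta\eta'}2\bigl(2\ip hw-\|w\|^2\bigr).
\]
Moreover $2\int(\Lambda u)^2/\bar g\,d\mu\le2\eta^2\beta\|u\|^2\le\|u\|^2$. Take the law of $\tilde f$ as prior. By (F2) and Lemma~\ref{lem:chi},
\[
\Delta^\KL_n\ge\EE\int\tilde f\log\frac{\tilde g}{\bar g}\,d\mu-\EE\KL(m_n\|\bar g)\ge\Bigl(\frac{\eta\eta'}8-2\kappa\Bigr)\eps^2\ge\frac{\eta\eta'}{16}\eps^2 .
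\]

\emph{Upper bound.} Let $R_t$ be the largest Kullback--Leibler Bayes regret in the Poisson experiment of size $t$. It lies in $[0,\log(4\beta/\alpha)]$. By Lemma~\ref{lem:minimax} and (F5), it suffices to show that $R_{n/2}\lesssim\eps_n^2+1/n$. We may assume that $R_{n/2}>0$. Choose $t\in(0,n/2]$ with
\[
t^2R_t\ge\tfrac12\sup_{u\le n/2}u^2R_u .
\]
Then $R_{t/2}\le8R_t$. Apply Lemma~\ref{lem:local} with $M=8$ and a constant $K$ to be chosen, and put $\tau=t/(2K)$. By (F2) and (F1), $a_\rho(0)-a_\rho(\tau)\ge\Gamma^\sP_\tau(\rho)/(8\beta)$. We obtain a prior $\rho$ with mean $m$, and a choice of $g\in\cF$ for each $f$, such that
\begin{equation}\label{eq:kl1}
\EE\int f\log\frac gm\,d\mu\ge\frac{R_t}8+\frac K{128\beta}\Gamma^\sP_\tau(\rho).
\end{equation}

Put $h=f-m$, $\bar g=\EE g$ and $w=g-\bar g$. On $(-1,2\beta/\alpha]$ we have $\log(1+v)\le v-c_0v^2$ for some $c_0=c_0(\alpha,\beta)>0$. Apply this to $v=g/m-1$. For some $c_1=c_1(\alpha,\beta)\in(0,1/2]$,
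\[
\int f\log\frac gm\,d\mu\le\ip{h/m}{g-m}-c_1\|g-m\|^2 .
\]
Since $\EE h=0$ and $\EE\|g-m\|^2\ge\EE\|w\|^2$, the left side of \eqref{eq:kl1} is at most $\EE[\ip{h/m}w-c_1\|w\|^2]$.

Now redefine $\eta=\alpha^2/(16\beta)$, $\eta'=2c_1\eta$, and
\[
\Lambda u=\eta\Bigl(\frac um-\int\frac um\,d\mu\Bigr),\qquad\tilde f=\bar g+\Lambda h,\qquad\tilde g=\bar g+\eta'w\in\cF .
\]
We have $|\Lambda h|\le\alpha/2$, so $\tilde f\in\cT$, and $\EE\tilde f=\bar g$. Also $\Lambda$ is a contraction of $L_2(\mu)$. A Gaussian observation of $\Lambda h$ can thus be simulated from a Gaussian observation of $h$ of the same size, by applying $\Lambda$ and adding independent noise. It follows that the Gaussian gain of the law of $\tilde f$ is at most that of $\rho$. At size $\sigma=\tau/(2\beta)$, the latter is at most $\Gamma^\sP_\tau(\rho)$ by Lemma~\ref{lem:poisson}. Using $\tilde g$ in \eqref{eq:phi},
\[
\Delta^\sG_\sigma\ge2\eta\eta'\,\EE\bigl[\ip{h/m}w-c_1\|w\|^2\bigr]-\Gamma^\sP_\tau(\rho).
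\]
Choose $K\ge64\beta/(\eta\eta')$. Then \eqref{eq:kl1} gives $\Delta^\sG_\sigma\ge\eta\eta'R_t/4$. Since $\sigma\asymp t$, \eqref{eq:gauss} yields $R_t\lesssim(n/t)(\eps_n^2+1/n)$. Finally,
\[
(n/2)^2R_{n/2}\le2t^2R_t\lesssim n^2(\eps_n^2+1/n). \qed
\]

\subsection{Proof of Proposition \ref{prop:nonconvex}}
Every center now satisfies $c\ge\alpha$. So Lemma~\ref{lem:chi} applies with $\Lambda$ the identity and $t=2n/\alpha$. With (F1) and (F2) it gives
\[
\Delta_n\ge\Bigl(1-\frac{8\beta\kappa}\alpha\Bigr)\eps^2_{2n/\alpha}\ge\frac34\,\eps^2_{2n/\alpha}.
\]
Hence $\Delta_n+1/n\gtrsim U(2n/\alpha)\gtrsim U(n)$.

For the converse we may assume that $A\ge2$. Put $k=\log_2A$. As $U$ is nonincreasing, $U(s)\le A(n/s)^kU(n)$ for $s\le n$. Choose $t\le n/(2\beta)$ at which $t^k\Delta^\sG_t$ is at least half its supremum over $(0,n/(2\beta)]$. Then $\Delta^\sG_{t/2}\le2A\Delta^\sG_t$. The implication \eqref{eq:key} does not use the convexity of $\cF$, and it gives $\Delta^\sG_t\lesssim(n/t)^kU(n)$. By the choice of $t$, $\Delta^\sG_{n/(2\beta)}\lesssim U(n)$. Lemma~\ref{lem:poisson} finishes the proof. \qed

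\subsection{Proof of Theorem \ref{thm:adapt}}
Let $r_j=2^jn^{-1/2}$ for $0\le j\le L=\lceil\log_2\sqrt{2\beta n}\rceil$. Let $J=J(f)$ be the least $j$ with $d(f)\le r_j$, so that $r_J\le r_f$. Put $k=\lfloor n/2\rfloor$. Fix a prior, and let $m_i^J$ be the posterior mean given $J$ and $i$ observations. By the chain rule for mutual information,
\[
\sum_{i=k}^{n-1}\EE\KL(m_i^J\|m_i)=I(J;X_{k+1},\dots,X_n\mid X_1,\dots,X_k)\le\log(L+1).
\]
By (F1), some $i\in[k,n-1]$ has $\EE\|m_i^J-m_i\|^2\le8\beta\log(L+1)/n$. For this $i$,
\[
\EE\|f-m_n\|^2\le\EE\|f-m_i^J\|^2+\EE\|m_i^J-m_i\|^2\le\EE\bigl[d(f)^2+\Delta_k(\cF,\cT_{r_J})\bigr]+\frac{8\beta\log(L+1)}n .
\]
Apply Lemma~\ref{lem:minimax} with $b(f)=d(f)^2+\Delta_k(\cF,\cT_{r_{J(f)}})$. It remains to note that $\Delta_k(\cF,\cT_r)\lesssim\eps_n(r)^2+1/n$ by Lemma~\ref{lem:poisson} and \eqref{eq:gauss}, and that $\eps_n(r)$ is nondecreasing in $r$. \qed

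\section{Proofs of Section \ref{sec:examples}}

\subsection{Proof of Corollary \ref{cor:entropy}}
By Theorem~\ref{thm:main}, it suffices to bound any $\eps>0$ with $E_n(\eps)\le\kappa n\eps^2$. Choose $\pi$ and $c$ with $\varphi_c\ge\eps^2$ on the support of $\pi$ and $S:=S_n(\pi,c)\le2\kappa n\eps^2\le n\eps^2/16$. Let $h=f-c$, and choose $g=g(f)\in\cF$ with $2\ip h{g-c}-\|g-c\|^2\ge\eps^2/2$.

Let $Z$ be a function of $f$ with at most $M$ values. Draw $f$ and $f'$ independently given $Z$. Their joint law has divergence at most $\log M$ from $\pi\otimes\pi$, so (F3) gives
\begin{equation}\label{eq:cond}
\EE\|\EE[h\mid Z]\|^2=\EE\ip h{h'}\le\frac{\log M+S}n .
\end{equation}
Let $r_j=2^{-j}r$, and let $J$ be the least $j$ with $r_j\le\delta$. Let $g_j$ be a point nearest to $g$ in a minimal $r_j$-net of $\cF$. Since $\|g-c\|^2\ge\frac12\|g_0-c\|^2-r^2$,
\[
\frac{\eps^2}2\le r^2+\EE\Bigl[2\ip h{g_0-c}-\tfrac12\|g_0-c\|^2\Bigr]+2\sum_{j=1}^J\EE\ip h{g_j-g_{j-1}}+2\sqrt{2\beta}\,\delta .
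\]
By \eqref{eq:cond} with $Z=g_0$, the first expectation is at most $2(\log N(r)+S)/n$. By \eqref{eq:cond} with $Z=(g_{j-1},g_j)$,
\[
\EE\ip h{g_j-g_{j-1}}\le3r_j\sqrt{(2\log N(r_j)+S)/n}.
\]
The terms involving $S$ total at most $\eps^2/8+\frac32r\eps\le\eps^2/4+\frac92r^2$. Move $\eps^2/4$ to the left side and compare the sum with the integral. For the two rates, take $r=n^{-1/(2+q)}$, with $\delta\to0$ if $q<2$ and $\delta=n^{-1/q}$ if $q>2$. \qed

\subsection{Formal justification for Example \ref{ex:holder}}
Put $D_j=2^{jp}$, and let
\[
\mathcal J=\{j\ge1:\ 2^{j(p-\gamma)}\le n<2^{j(p+2\gamma)}\},\qquad\Sigma_n=n^{-1/3}\sum_{j\in\mathcal J}2^{j(p-4\gamma)/3}.
\]
For large $n$ the set $\mathcal J$ is an interval of length of order $\log n$. The sum is dominated by its first term if $\gamma>p/4$ and by its last term if $\gamma<p/4$. Its terms are equal if $\gamma=p/4$. In each case $\Sigma_n$ has the stated order.

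\medskip\emph{Lower bound.} Assumption \eqref{A} holds with $g_\alpha=1$, $\alpha=1$ and $\beta=3$. Lemma~\ref{lem:lower} with $c=1$ reads
\begin{equation}\label{eq:exlow}
\Delta_n\ge\frac14\int\varphi_1\,d\pi-\frac{12}nS_n(\pi,1).
\end{equation}
Let $\chi(x)=\operatorname{sign}(1/2-x_1)$ on the unit cube. Let $\psi$ be a Lipschitz function on $\mathbb R^p$ that is supported in the unit cube and satisfies $|\psi|\le1$, $\int\psi=0$ and $\omega:=\int\psi\chi>0$. For a dyadic cube $Q$, let $\chi_Q$ and $\psi_Q$ be their translated and dilated copies on $Q$. The functions $\chi_Q$ are orthogonal. With independent uniform signs $\sigma_Q$, put
\[
f=1+\sum_{j\in\mathcal J}x_j\sum_{|Q|=1/D_j}\sigma_Q\chi_Q,\qquad g=1+\sum_{j\in\mathcal J}a_j\sum_{|Q|=1/D_j}\sigma_Q\psi_Q,
\]
where $a_j=c_12^{-j\gamma}$ and $x_j=c_2(a_jD_j/n)^{1/3}$ with $c_1\le1$.

The $x_j$ increase geometrically and are at most $c_2$. Choose $c_2$ so small that $\sum_jx_j\le1/2$ and $6c_2^3\le\omega/4$. Then $f\in\cT$. Since $\gamma<1$, we have $\sum_j2^{-j\gamma}\min\{1,2^ju\}\lesssim u^\gamma$, and so $g\in\cF$ when $c_1$ is small. On $\mathcal J$ we have $x_j\ge c_2c_1^{-2/3}a_j$, and we take $c_1$ so small that $x_j\ge2a_j/\omega$. Using $g$ in \eqref{eq:phi},
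\[
\int\varphi_1\,d\pi\ge\sum_j(2\omega x_ja_j-a_j^2),\qquad S_n(\pi,1)=\sum_jD_j\log\cosh\frac{nx_j^2}{D_j}\le\sum_j\frac{n^2x_j^4}{2D_j}.
\]
By \eqref{eq:exlow},
\[
\Delta_n\ge\sum_{j\in\mathcal J}\Bigl(\frac\omega2x_ja_j-\frac{a_j^2}4-6c_2^3x_ja_j\Bigr)\ge\frac\omega8\sum_{j\in\mathcal J}x_ja_j\asymp\Sigma_n .
\]

\emph{Upper bound.} Let $P_j$ be the orthogonal projection on functions that are constant on dyadic cubes of side $2^{-j}$, and let $W_j=P_j-P_{j-1}$. For $g\in\cF$, both $\|W_jg\|$ and $\|g-P_jg\|$ are $O(2^{-j\gamma})$. Let $\hat w_j$ be the unbiased estimator of $W_jf$ formed from empirical coefficients. Its variance is at most $3D_j/n$. With $J=\max\mathcal J$, take
\[
\hat f=1+\sum_{j=1}^J\rho_j\hat w_j,\qquad\rho_j=\min\bigl\{1,(n2^{-j(p+2\gamma)})^{1/3}\bigr\}.
\]
For $0<\rho\le1$, convexity of the squared norm gives $(1-\rho)^2\|u\|^2\le\|u-v\|^2+(1-\rho)^2\|v\|^2/\rho$. Apply this with $u=W_jf$ and $v=W_jg$. For the levels above $J$, use $\|u\|^2-\|u-v\|^2\le2\|u\|\|v\|$. For all $f\in\cT$ and $g\in\cF$ we get
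\[
\EE_f\|\hat f-f\|^2-\|f-g\|^2\lesssim\sum_{j=1}^J\Bigl(\frac{\rho_j^2D_j}n+\frac{(1-\rho_j)^22^{-2j\gamma}}{\rho_j}\Bigr)+2^{-J\gamma}.
\]
The levels with $\rho_j=1$ contribute $O(n^{-2\gamma/(2\gamma+p)})$, which is the order of the first term of $\Sigma_n$. The other levels are those in $\mathcal J$, and contribute $O(\Sigma_n)$. Finally $2^{-J\gamma}\asymp n^{-\gamma/(p-\gamma)}$, which is the order of the last term of $\Sigma_n$. \qed

\subsection{Formal justification for Example \ref{ex:mix}}
\emph{Entropy.} The points $1+2\delta r_k$ with $a_k\ge2\delta$ lie in $\cF$ and are more than $2\delta$ apart. This gives $\log N(\delta)\gtrsim\delta^{-q}$ for small $\delta$.

For the upper bound let $\delta=2^{-J}$. In any convex combination, the terms with $a_k\le\delta$ have total norm at most $\delta$. For $1\le j<J$, fewer than $\exp(2^{jq})$ indices satisfy $2^{-j-1}<a_k\le2^{-j}$. By Maurey's lemma \citep{Pisier}, the convex hull of $M$ vectors of norm at most $b$ in a Hilbert space has a $u$-net of log-cardinality at most $\lceil b^2/u^2\rceil\log M$. Apply it to each group, together with the origin, with $u=\delta_j=\delta\,2^{-(J-j)(q-2)/4}$. The errors sum to $O(\delta)$, and the log-cardinalities sum to
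\[
O\Bigl(\sum_{j<J}2^{j(q-2)}\delta_j^{-2}\Bigr)=O(\delta^{-q}).
\]

\emph{Regret.} The upper bound is Corollary~\ref{cor:entropy}. For the lower bound, let $M=\lceil e^n\rceil$ and let $\pi$ be uniform on the densities $f=1+r_k/2$ with $k\le M$. Since $1+a_Mr_k\in\cF$, we have $\varphi_1(f)\ge a_M-a_M^2\ge a_M/2\gtrsim n^{-1/q}$. Also
\[
S_n(\pi,1)=\log\Bigl(1+\frac{e^{n/4}-1}M\Bigr)\le e^{-3n/4}.
\]
Now \eqref{eq:exlow} gives $\Delta_n\gtrsim n^{-1/q}$ for large $n$. \qed

\begin{thebibliography}{99}\small
\bibitem[Abdalla et~al.(2026)]{APV} P.~Abdalla, G.~Paouris and R.~Vershynin. On the geometry of Gaussian mean shift detection. arXiv:2611.14264, 2026.
\bibitem[Baraud et~al.(2017)]{BBS} Y.~Baraud, L.~Birg\'e and M.~Sart. A new method for estimation and model selection: $\rho$-estimation. \emph{Invent. Math.} 207, 2017.
\bibitem[Birg\'e(1983)]{Birge83} L.~Birg\'e. Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 1983.
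\bibitem[Birg\'e(2006)]{Birge06} L.~Birg\'e. Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 2006.
\bibitem[Birg\'e and Massart(1993)]{BM} L.~Birg\'e and P.~Massart. Rates of convergence for minimum contrast estimators. \emph{Probab. Theory Related Fields} 97, 1993.
\bibitem[Catoni(2004)]{Catoni} O.~Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.
\bibitem[Compton et~al.(2026)]{CLMQZ} S.~Compton, G.~Lugosi, J.~Mourtada, J.~Qian and N.~Zhivotovskiy. Ratio covers of convex sets and optimal mixture density estimation. arXiv:2602.16142, 2026.
\bibitem[Fan(1953)]{Fan} K.~Fan. Minimax theorems. \emph{Proc. Nat. Acad. Sci. USA} 39, 1953.
\bibitem[Guo et~al.(2005)]{GSV} D.~Guo, S.~Shamai and S.~Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
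\bibitem[Ingster and Suslina(2003)]{IS} Yu.~Ingster and I.~Suslina. \emph{Nonparametric Goodness-of-Fit Testing under Gaussian Models}. Springer, 2003.
\bibitem[Jia and Polyanskiy(2025)]{JP} Z.~Jia and Y.~Polyanskiy. Testing and estimation in orthosymmetric Gaussian sequence model. arXiv:2507.16734, 2025.
\bibitem[Le~Cam(1973)]{LeCam} L.~Le~Cam. Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 1973.
\bibitem[Leinster and Meckes(2016)]{LM} T.~Leinster and M.~Meckes. Maximizing diversity in biology and beyond. \emph{Entropy} 18, 2016.
\bibitem[Liang et~al.(2015)]{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem[Liu and Neykov(2025)]{LN} X.~Liu and M.~Neykov. Robust density estimation over star-shaped density classes. arXiv:2501.10025, 2025.
\bibitem[Montanari(2008)]{Mon} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur. Trans. Telecommun.} 19, 2008.
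\bibitem[Nemirovski(2000)]{Nem} A.~Nemirovski. Topics in non-parametric statistics. \emph{Saint-Flour Lectures 1998}. Springer, 2000.
\bibitem[Perry et~al.(2018)]{PWBM} A.~Perry, A.~Wein, A.~Bandeira and A.~Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46, 2018.
\bibitem[Pisier(1981)]{Pisier} G.~Pisier. Remarques sur un r\'esultat non publi\'e de B.~Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem[Polyanskiy and Wu(2020)]{PW} Y.~Polyanskiy and Y.~Wu. Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.} 2, 2020.
\bibitem[Raghavendra and Tan(2012)]{RTan} P.~Raghavendra and N.~Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. \emph{SODA}, 2012.
\bibitem[Rakhlin et~al.(2017)]{RST} A.~Rakhlin, K.~Sridharan and A.~Tsybakov. Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli} 23, 2017.
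\bibitem[Rigollet and Tsybakov(2007)]{RT} P.~Rigollet and A.~Tsybakov. Linear and convex aggregation of density estimators. \emph{Math. Methods Statist.} 16, 2007.
\bibitem[Shrotriya and Neykov(2022)]{SN} S.~Shrotriya and M.~Neykov. Revisiting Le Cam's equation: exact minimax rates over convex density classes. arXiv:2210.11436, 2022.
\bibitem[Tsybakov(2003)]{Tsy} A.~Tsybakov. Optimal rates of aggregation. \emph{COLT}, 2003.
\bibitem[Yang(2000)]{Yang} Y.~Yang. Mixing strategies for density estimation. \emph{Ann. Statist.} 28, 2000.
\bibitem[Yang and Barron(1999)]{YB} Y.~Yang and A.~Barron. Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1999.
\end{thebibliography}

\end{document}
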